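# Riemannian Lagrangian foliations on closed symplectic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal F$ be a Lagrangian foliation of a closed symplectic manifold $M$, and suppose that $\mathcal F$ is Riemannian. With no compactness assumption on the leaves, we construct action coordinates for $\mathcal F$, that is, a transverse affine structure (Theorem A). In particular, $\pi_1(M)$ is infinite and the real Chern classes of $M$ vanish. If some leaf is dense, then a finite covering of $M$ is a nilmanifold, foliated by the cosets of an abelian normal subgroup (Theorem B). If $M$ is Kähler, then a finite covering of $M$ is a torus with a linear foliation (Theorem C).

## 1. Introduction

Throughout, $(M,\omega)$ is a closed connected symplectic manifold of dimension $2n>0$, and $\mathcal F$ is a smooth Lagrangian foliation of $M$ with normal bundle $N=TM/T\mathcal F$. Unless otherwise stated, $\mathcal F$ is *Riemannian*: the bundle $N$ has a holonomy invariant metric.

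It is an old problem to determine the closed symplectic manifolds that carry a Lagrangian foliation (see [V] and [HK] for background). As far as we know, it is open whether such a manifold can be simply connected, and whether a Kähler one must be covered by a torus.

For a Lagrangian *fibration*, the basic tool is the Liouville–Arnold theorem. Periods of $\omega$ along cycles in the fibers give action coordinates, and hence an affine structure on the base [D]. Fibrations are Riemannian foliations. However, the leaves of a Riemannian foliation may be dense and simply connected, and then they contain no cycles to use. Our first result shows that action coordinates exist all the same.

**Theorem A.** *The conormal bundle $N^*$ has a flat connection $\nabla$ whose local parallel sections are closed $1$-forms. Hence there exist:*

1. *a homomorphism $\mathrm{hol}:\pi_1(M)\to\mathrm{Aff}(\mathbb R^n)$,*
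2. *a $\mathrm{hol}$-equivariant submersion $D:\widetilde M\to\mathbb R^n$,*

*such that the leaves of the lifted foliation are the components of the fibers of $D$.*

This structure is transverse to the leaves. It should not be confused with Weinstein's affine structure along the leaves [W], which every Lagrangian foliation has.

At the opposite extreme from fibrations, we obtain an algebraic description.

**Theorem B.** *If $\mathcal F$ has a dense leaf, then there exist:*

1. *a finite covering $\widehat M\to M$,*
2. *a simply connected nilpotent Lie group $H$ with a lattice $\Delta$,*
3. *a connected abelian normal subgroup $H_0$ of $H$,*

*and a diffeomorphism $\widehat M\to\Delta\backslash H$ that takes the leaves to the $H_0$-orbits.*

In the Kähler setting, the closest earlier result is due to Podestà [P]. He proved that a compact Kähler manifold is flat if it has a Lagrangian foliation for which the Kähler metric is bundle-like and all the leaves are minimal. The next theorem needs neither minimality nor any relation between the Kähler metric and the transverse metric.

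**Theorem C.** *Let $\mathcal F$ be any Lagrangian foliation of a compact connected Kähler manifold $M$. The following conditions are equivalent.*

1. *$\mathcal F$ is Riemannian.*
2. *Some finite covering $\widehat M$ of $M$ is a complex torus, and there is a diffeomorphism $\widehat M\to\mathbb R^{2n}/\mathbb Z^{2n}$ that takes the lifted foliation to a linear one.*

Some examples show the scope of these statements. If $H$ has a left invariant symplectic form for which $H_0$ is Lagrangian, then the $H_0$-orbits in $\Delta\backslash H$ form a Riemannian Lagrangian foliation.

For an example of a different kind, take the mapping torus of a hyperbolic element of $\mathrm{SL}(2,\mathbb Z)$, with eigencoordinates $x,y$ and base coordinate $t$. Multiply it by a circle with coordinate $s$. The span of $\partial_x,\partial_s$ is Riemannian, and it is Lagrangian for $dx\wedge dy+dt\wedge ds$. So the additional hypotheses in Theorems B and C are needed.

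Finally, one cannot always make $\omega$ and $\mathcal F$ linear simultaneously. On $T^2$ this would linearize every smooth time change of a linear flow, and some of these are weakly mixing [S].

Theorem A has the following topological consequences.

**Theorem 1.1.** *The group $\mathrm{hol}(\pi_1(M))$ has no fixed point in $\mathbb R^n$. In particular, $\pi_1(M)$ is infinite, and $H^1(\pi_1(M),\mathbb R^n)\neq0$ for the linear part of $\mathrm{hol}$. Moreover, all real Chern classes of $M$ of positive degree vanish.*

Both questions above are thus settled for Riemannian foliations, in every dimension. We do not settle them for arbitrary Lagrangian foliations.

The idea of the proof is to slide one leaf onto a nearby one and to average the derivative of this map over the leaf. Curvature is quadratic in a connection, so averaging normally destroys flatness. Here the quadratic error terms cancel, by an ergodic form of the div–curl lemma of Murat and Tartar (compare [JKO]).

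Section 2 collects facts on Riemannian foliations, and Section 3 develops the averaging. Theorem A is proved in Section 4, and Section 5 studies $\mathrm{hol}$. Sections 6 and 7 prove Theorems B and C. Section 8 proves Theorem 1.1 and recovers the theorem of [P].

## 2. Some preliminaries on Riemannian foliations

A form $\alpha$ is *basic* if $\iota_X\alpha=0$ and $\iota_Xd\alpha=0$ for all $X$ tangent to the leaves. A vector field is *foliate* if its flow preserves the foliation. We sum over repeated indices.

Let $p:P\to M$ be the $O(n)$-bundle of orthonormal frames of $N$. The foliation lifts to an $O(n)$-invariant foliation $\mathcal F_P$ of $P$ whose leaves cover those of $\mathcal F$. Let $\theta=(\theta^1,\dots,\theta^n)$ be the canonical form, and let $\eta$ be the transverse Levi-Civita connection form. The following results are in [M]. They are applied to each component of $P$.

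**Theorem 2.1** (Molino, Fedida). *The components $\sigma^1,\dots,\sigma^q$ of $(\theta,\eta)$ are basic and frame the conormal bundle of $\mathcal F_P$. The leaf closures of $\mathcal F_P$ are the fibers of a smooth fiber bundle $\pi:P\to W$.*

*On each fiber $Q$ the foliation is a minimal Lie foliation. That is, its lift to $\widetilde Q$ is given by a fiber bundle $\widetilde Q\to G$ over a simply connected Lie group, equivariant for a homomorphism $\pi_1(Q)\to G$ with dense image.*

Thus the basic functions on $P$ are the functions pulled back from $W$. A vector field $Y$ is foliate exactly when all the functions $\sigma^a(Y)$ are basic.

**Lemma 2.2.** *Suppose that the orbits of a locally free $\mathbb R^n$-action on a closed manifold $Q$ form a minimal Lie foliation. Then the action has a unique invariant probability measure.*

*Proof.* An invariant probability measure exists because $\mathbb R^n$ is amenable. In a flow box, it is the product of Lebesgue measure and a measure on the transversal. These transverse measures are holonomy invariant.

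The fibers of $\widetilde Q\to G$ are connected, so the transverse measures define a Radon measure on $G$. It is invariant under a dense subgroup, and is therefore a Haar measure. This determines the original measure. ∎

Put $\Omega=p^*\omega$. Since $\omega$ identifies $T\mathcal F$ with $N^*$, there is a unique frame $X_1,\dots,X_n$ of $T\mathcal F_P$ such that
$$\iota_{X_i}\Omega=\theta^i .$$
Let $\mu$ be the wedge product of $\Omega^n$ with the components of $\eta$. It is a volume form on $P$, and its density is $O(n)$-invariant. Up to a nonzero constant factor,
$$\iota_{X_n}\cdots\iota_{X_1}\mu=\sigma^1\wedge\dots\wedge\sigma^q. \tag{2.1}$$

**Lemma 2.3.** *The fields $X_i$ commute and preserve $\mu$.*

*Proof.* We have $L_{X_i}\Omega=d\theta^i$. Since $\theta$ is basic,
$$\iota_{[X_i,X_j]}\Omega=L_{X_i}\theta^j-\iota_{X_j}d\theta^i=0 .$$
The bracket is tangent to the leaves, so it vanishes.

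Next, $L_{X_i}\mu$ is the product of $\Omega^{n-1}$ with a basic form. As $\Omega$ vanishes on the leaves, contracting this product with all of $X_1,\dots,X_n$ gives zero. A form of top degree with this property is zero. ∎

We denote by $\phi_t$, $t\in\mathbb R^n$, the resulting action on $P$. Its orbits are the leaves.

## 3. Means along the leaves

For $f\in C^\infty(P)$, let $Ef$ be the mean of $f$ on the fibers of $\pi$ with respect to $\mu$. It is a smooth basic function, characterized by
$$\int h\,Ef\,\mu=\int hf\,\mu\qquad\text{for all basic }h .$$
The operator $E$ is linear over the basic functions and commutes with $O(n)$. By Lemma 2.3,
$$E(X_if)=0. \tag{3.1}$$
Means of this kind were used by Álvarez López [A] to define the basic component of the mean curvature. We write
$$C(f,g)=E(fg)-Ef\,Eg,\qquad S_Tf=T^{-n}\int_{[0,T]^n}f\circ\phi_t\,dt .$$

**Lemma 3.1.** *As $T\to\infty$, $S_Tf\to Ef$ uniformly. The same holds for the action generated by any frame $h_i^jX_j$ with basic coefficients.*

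*Proof.* Let $T_k\to\infty$ and $x_k\to x$. Any weak limit of the measures $f\mapsto S_{T_k}f(x_k)$ is invariant and is supported on the fiber through $x$. By (3.1) and Lemma 2.2, it is the measure $f\mapsto Ef(x)$. This gives uniform convergence.

On each fiber, the second action is a linear reparametrization of the first, so the same argument applies to it. ∎

Call an $n$-tuple of functions $(a_i)$ *closed* if $X_ia_k=X_ka_i$ for all $i,k$.

**Lemma 3.2.** *If $(a_i)$ and $(b_i)$ are closed, then $C(a_i,b_k)=C(a_k,b_i)$.*

*Proof.* For any function $u$, equation (3.1) gives
$$E\big((X_iu)b_k-(X_ku)b_i\big)=-E\big(u\,(X_ib_k-X_kb_i)\big)=0 .$$
Since $(a_i)$ is closed,
$$a_i\circ\phi_t-a_i=X_i\int_0^1t^l\,a_l\circ\phi_{st}\,ds .$$
Hence $S_Ta_i-a_i=X_iu_T$ for a smooth function $u_T$ that does not depend on $i$. It follows that
$$E(a_ib_k-a_kb_i)=E\big((S_Ta_i)b_k-(S_Ta_k)b_i\big).$$
By Lemma 3.1, the right side tends to $Ea_i\,Eb_k-Ea_k\,Eb_i$. ∎

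For a foliate field $Y$ on $P$, define a matrix valued function $A(Y)$ by
$$[Y,X_i]=A(Y)^j_i\,X_j .$$
Applying $\mathrm{ad}\,Y$ to $[X_i,X_k]=0$ shows that the tuple $(A(Y)^j_i)_i$ is closed for each $j$. Applying $L_Y$ to (2.1) gives
$$\operatorname{div}_\mu Y=c(Y)-\operatorname{tr}A(Y), \tag{3.2}$$
where $c(Y)$ is the basic function defined by
$$L_Y(\sigma^1\wedge\dots\wedge\sigma^q)=c(Y)\,\sigma^1\wedge\dots\wedge\sigma^q .$$

In general $E$ neither commutes with $Y$ nor respects products. The next proposition says that these two defects cancel on closed tuples.

**Proposition 3.3.** *Let $Y$ be foliate, put $A=A(Y)$, and let $(a_i)$ be closed. Then*
$$E\big(Ya_i-a_kA^k_i\big)=Y(Ea_i)-Ea_k\,EA^k_i .$$

*Proof.* Let $f$ be smooth, put $f_0=f-Ef$, and let $h$ be basic. Then $Yh$ and $c(Y)$ are basic, while $Ef_0=0$. Integration by parts and (3.2) give
$$\int h\,Yf_0\,\mu=-\int f_0\,(Yh+h\operatorname{div}_\mu Y)\,\mu=\int h\,f_0\operatorname{tr}A\,\mu .$$
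Since $Y(Ef)$ is basic, this says that
$$E(Yf)=Y(Ef)+C(f,\operatorname{tr}A).$$
The two sides of the asserted identity therefore differ by
$$C(a_i,A^k_k)-C(a_k,A^k_i).$$
For each fixed $k$, this vanishes by Lemma 3.2, applied to $(a_i)$ and $(A^k_i)_i$. ∎

## 4. Proof of Theorem A

For a foliate field $Y$, put $\kappa(Y)=EA(Y)$. This expression is linear over the basic functions. If $Y=y^jX_j$ is tangent to the leaves, then $A(Y)^j_i=-X_iy^j$, and so $\kappa(Y)=0$ by (3.1).

Choose vector fields $Y_a$ with $\sigma^b(Y_a)=\delta^b_a$. They are foliate, and the preceding remarks show that $\kappa(Y)=\sigma^a(Y)\,\kappa(Y_a)$. Thus $\kappa$ is a basic $1$-form on $P$ with values in $\mathfrak{gl}(n,\mathbb R)$.

**Lemma 4.1.** *We have $d\kappa+\kappa\wedge\kappa=0$ and $d\theta^i=\kappa^j_i\wedge\theta^j$.*

*Proof.* Foliate fields span $TP$, so it suffices to evaluate both identities on two foliate fields $Y,Z$. Write $A=A(Y)$ and $B=A(Z)$. The Jacobi identity gives
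$$A([Y,Z])^j_i=\big(YB^j_i-B^j_kA^k_i\big)-\big(ZA^j_i-A^j_kB^k_i\big).$$
For fixed $j$, Proposition 3.3 applies to each parenthesis. Taking means, we obtain
$$\kappa([Y,Z])=Y\kappa(Z)-Z\kappa(Y)+\kappa(Y)\kappa(Z)-\kappa(Z)\kappa(Y).$$
This is the first identity.

Expanding $d\Omega(X_i,Y,Z)=0$ gives
$$d\theta^i(Y,Z)=X_i\big(\Omega(Y,Z)\big)+A^j_i\,\theta^j(Z)-B^j_i\,\theta^j(Y).$$
The functions $d\theta^i(Y,Z)$, $\theta^j(Y)$ and $\theta^j(Z)$ are basic. Applying $E$ and using (3.1) gives the second identity. ∎

The forms $\theta^i$ frame $p^*N^*\subset T^*P$. Define a connection on this bundle by
$$\nabla\theta^i=\kappa^j_i\otimes\theta^j .$$
By Lemma 4.1, it is flat, and the alternation of $\nabla s$ is $ds$ for every section $s$.

We claim that $\nabla$ descends to $N^*$. An element of $O(n)$ preserves $\Omega$ and commutes with $E$. It transforms the $\theta^i$ and the $X_i$ by the same constant matrix. Hence it preserves $\nabla$.

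Now let $Y$ be a fundamental field of the $O(n)$-action. Then $L_Y\Omega=0$ and $L_Y\theta^i=c^j_i\theta^j$ with constant coefficients. So $A(Y)=(c^j_i)$, and $\nabla_Y=L_Y$ on sections of $p^*N^*$. Sections pulled back from $M$ are therefore parallel along the fibers of $p$. This proves the claim.

A parallel frame of $N^*$ over $\widetilde M$ consists of closed forms $dD^1,\dots,dD^n$. They are pointwise independent, and their common kernel is tangent to the lifted foliation. Deck transformations change this frame by constant matrices, so they change $D=(D^1,\dots,D^n)$ by affine maps. This proves Theorem A. ∎

## 5. The affine holonomy

We also write $\nabla$ for the dual connection on $N$. If $R$ is a holonomy invariant section of $N$, then $\nabla R$ vanishes along the leaves, and so it is an endomorphism of $N$.

**Lemma 5.1.** *For every such $R$, we have $\int_M\operatorname{tr}(\nabla R)\,\omega^n=0$.*

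*Proof.* The components $R^i$ of $R$ are basic functions on $P$. Choose a field $Y$ with $\theta^i(Y)=R^i$ and $\eta(Y)=0$. It is foliate. By Lemma 4.1,
$$L_Y\theta^i=\big(dR^i-\kappa^j_iR^j\big)+\kappa^j_i(Y)\,\theta^j ,$$
and the parenthesis is the $i$th component of $\nabla R$.

Also, $L_Y\eta$ is the contraction of $Y$ with the curvature of $\eta$. Its components are therefore combinations of the $\theta^j$. Hence
$$c(Y)=\operatorname{tr}\nabla R+\operatorname{tr}\kappa(Y).$$
The functions $\operatorname{tr}\kappa(Y)$ and $\operatorname{tr}A(Y)$ have the same integral. Integrating (3.2) now gives the lemma. ∎

The next argument follows Fried, Goldman and Hirsch [FGH], with Lemma 5.1 in place of a parallel volume.

**Corollary 5.2.** *The group $\mathrm{hol}(\pi_1(M))$ has no fixed point. If it is nilpotent, then its linear part is unipotent.*

*Proof.* A $\mathrm{hol}$-invariant vector field on $\mathbb R^n$ defines a holonomy invariant section of $N$. By Lemma 5.1, its divergence cannot be a nonzero constant. The radial field centered at a fixed point would have divergence $n$, so there is no fixed point.

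For a nilpotent group of affine maps, there is a splitting $\mathbb R^n=V_0\oplus V_1$, invariant under the linear part, with two properties [FGH, §1]. The linear part is unipotent on $V_0$, and the affine action on $\mathbb R^n/V_0$ has a fixed point. Put the origin over that point. Then the field $(v_0,v_1)\mapsto(0,v_1)$ is invariant and has divergence $\dim V_1$. Thus $V_1=0$. ∎

Lemma 3.1 shows that $E$, and hence $\nabla$, is compatible with finite coverings. So Corollary 5.2 also applies to subgroups of finite index in $\pi_1(M)$.

For a section $\alpha$ of $N^*$, define $X_\alpha$ by $\iota_{X_\alpha}\omega=\alpha$.

**Lemma 5.3.** *Every closed $1$-form $\beta$ on $M$ determines a parallel section $\bar\beta$ of $N$ such that, for every parallel section $\alpha$ of $N^*$,*
$$E\big(\beta(X_\alpha)\circ p\big)=\langle\alpha,\bar\beta\rangle,\qquad n\int_M\beta\wedge\alpha\wedge\omega^{n-1}=\langle\alpha,\bar\beta\rangle\int_M\omega^n .$$

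*Proof.* The tuple $a_i=p^*\beta(X_i)$ is closed. For foliate $Y$, the equation $d\beta=0$ gives
$$Ya_i-a_kA(Y)^k_i=X_i\big(p^*\beta(Y)\big).$$
By Proposition 3.3 and (3.1), $Y(Ea_i)=Ea_k\,\kappa(Y)^k_i$. Hence $\langle\theta^i,\bar\beta\rangle=Ea_i$ defines a parallel section of $p^*N$. It is $O(n)$-invariant, so it descends to $M$.

The first formula holds because $p^*\alpha$ has basic coefficients in the frame $\theta^i$. The second follows by integrating $\beta(X_\alpha)\,\omega^n=n\,\beta\wedge\alpha\wedge\omega^{n-1}$. ∎

## 6. Proof of Theorem B

In this section $\mathcal F$ has a dense leaf.

**Lemma 6.1.** *On some finite covering $\widehat M$, the foliation is a minimal Lie foliation modelled on a simply connected nilpotent group $G$.*

*Proof.* By Theorem A, the leaves in $\widetilde M$ are closed and have trivial holonomy. A bundle-like metric lifted from $M$ is complete. So the leaf space $B$ is a complete Riemannian manifold, and $\widetilde M\to B$ is a fiber bundle (see [M, Ch. 3]). The manifold $B$ is simply connected, and $D$ induces a local diffeomorphism $D_B:B\to\mathbb R^n$.

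Let $L$ be the closure of the image of $\pi_1(M)$ in $\mathrm{Iso}(B)$. It has a dense orbit, so it is transitive. A closed transitive group of isometries of a connected Riemannian manifold has finitely many components [Q, Cor. 2.2]. Its identity component $G$ thus defines a finite covering $\widehat M$, and $\pi_1(\widehat M)$ has dense image in $G$.

The Lie algebra of $G$ is the structural Lie algebra of $\mathcal F$. By Lemma 2.3, the leaves and their holonomy coverings are complete flat manifolds, so they have polynomial growth. Carrière [C] proved that a Riemannian foliation of a closed manifold with polynomial growth has nilpotent structural Lie algebra. Hence $G$ is nilpotent.

By continuity, $G$ preserves the affine structure of $B$. So $D_B$ is equivariant for a homomorphism $G\to\mathrm{Aff}(\mathbb R^n)$. Its image is unipotent, by Corollary 5.2 and density. Orbits of connected unipotent groups are closed, so the open orbit $D_B(B)$ is all of $\mathbb R^n$.

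An equivariant local diffeomorphism between homogeneous spaces is a covering. Thus $D_B$ is a diffeomorphism, and $G$ embeds as a unipotent group. Its stabilizers in $B$ are compact, hence trivial. Therefore $B\cong G$. ∎

Put $\Delta=\pi_1(\widehat M)$. A left invariant coframe of $G$ gives basic $1$-forms on $\widehat M$. As in Lemma 2.3, their $\omega$-duals generate a locally free $\mathbb R^n$-action whose orbits are the leaves. For the rest of this section, $\phi_t$ and $S_T$ refer to this action. By Lemma 2.2, the averages $S_Tf$ converge uniformly to constants.

Since $G$ is contractible, the fibers of $\widetilde M\to G$ are simply connected. This map is therefore a principal $\mathbb R^n$-bundle. In particular, $\widehat M$ is aspherical and $\Delta$ is torsion free.

All points of $\widehat M$ have the same discrete stabilizer $\Lambda\subset\mathbb R^n$, because every orbit is dense. An element of the kernel of $\Delta\to G$ acts by $x\mapsto\phi_{t(x)}x$, where $t:\widetilde M\to\Lambda$ is continuous and hence constant. So the kernel is central, and $\Delta$ is nilpotent.

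By Malcev's theorems, $\Delta$ is a lattice in a simply connected nilpotent group $H$ of dimension $2n$, and $\Delta\to G$ extends to a surjection $H\to G$. Its kernel $H_0$ is connected of dimension $n$.

The fibers of $H\to G$ are contractible. Hence there is a smooth $\Delta$-equivariant map $F:\widetilde M\to H$ that commutes with the projections to $G$. Every such map induces a homotopy equivalence $\widehat M\to\Delta\backslash H$. In particular, it has degree $\pm1$, and $F$ is onto.

**Lemma 6.2.** *$H_0$ is abelian.*

*Proof.* The map $F$ sends the leaf $\mathbb R^n$ over the identity of $G$ onto $H_0$. By cocompactness, this restriction is Lipschitz for a left invariant metric on $H_0$.

Consider the pairs of points of $\widetilde M$ that lie on a common leaf and whose images in $H$ are at distance at most $1$. They form a $\Delta$-cocompact set, so their distance in the leaf is bounded. It follows that $\mathbb R^n\to H_0$ is a quasi-isometry.

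Thus $H_0$ has growth of degree $n=\dim H_0$. By the Bass–Guivarc'h formula, the degree exceeds the dimension for every nonabelian simply connected nilpotent group. ∎

We now write
$$F(\phi_tx)=F(x)\exp c(t,x),\qquad c(t,x)\in\mathfrak h_0 .$$
The function $c$ is $\Delta$-invariant and satisfies $c(s+t,x)=c(s,x)+c(t,\phi_sx)$. Let $J(x):\mathbb R^n\to\mathfrak h_0$ be its derivative at $t=0$. Define
$$F_T(x)=F(x)\exp\Big(T^{-n}\int_{[0,T]^n}c(t,x)\,dt\Big).$$
This map is again equivariant and commutes with the projections to $G$. By the cocycle identity, its derivative along the leaves is $S_TJ$.

For volume forms that do not depend on $T$, the Jacobian of $F_T$ is therefore $\det S_TJ$. The degree of $F_T$ does not depend on $T$, so the integral of $\det S_TJ$ over $\widehat M$ is a nonzero constant.

The matrices $S_TJ$ converge uniformly to a constant matrix, which must then be invertible. For large $T$, the map $\widehat M\to\Delta\backslash H$ induced by $F_T$ is thus a local diffeomorphism and a homotopy equivalence. So it is a diffeomorphism. It takes the leaves to the $H_0$-orbits, and Theorem B is proved. ∎

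## 7. Proof of Theorem C

A linear foliation is Riemannian, and an invariant transverse metric on a finite covering can be summed over the sheets. So (2) implies (1).

Assume (1). Since $T\mathcal F$ is Lagrangian, $TM\cong T\mathcal F\otimes\mathbb C$ as complex bundles. The bundle $T\mathcal F\cong N^*$ is flat by Theorem A, so the real Chern classes of $M$ vanish. By Yau's theorem [Y], a compact Kähler manifold with $c_1=c_2=0$ in real cohomology has a flat Kähler metric. It is therefore finitely covered by a complex torus.

It remains to apply the following proposition to that torus. The use of the Lefschetz map in its proof is modelled on Benson and Gordon [BG].

**Proposition 7.1.** *Suppose that $\pi_1(M)$ is nilpotent and that multiplication by $[\omega]^{n-1}$ is injective on $H^1(M,\mathbb R)$. Then $(M,\mathcal F)$ is diffeomorphic to a torus with a linear foliation.*

*Proof.* A nonzero parallel section $\alpha$ of $N^*$ is a closed form without zeros, so $[\alpha]\ne0$. By the hypothesis, Poincaré duality and Lemma 5.3,
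$$\langle\alpha,\bar\beta\rangle\neq0\quad\text{for some closed }1\text{-form }\beta. \tag{7.1}$$

By Corollary 5.2, the holonomy group $U$ of $\nabla$ on a fiber $N_x^*$ is unipotent. Let $I$ be the sum of the subspaces $(u-1)N_x^*$, for $u\in U$. If $I\ne0$, then Kolchin's theorem gives a nonzero $U$-fixed vector $\alpha\in I$. But every element of $I$ annihilates the $U$-fixed vectors of $N_x$. This contradicts (7.1), so $U$ is trivial.

Choose a global parallel frame $\alpha^1,\dots,\alpha^n$ of $N^*$. By (7.1), there are closed forms $\beta^j$ with $\langle\alpha^i,\bar\beta^j\rangle=\delta^{ij}$. The fields $X_{\alpha^i}$ commute. Let $\psi_t$ be the action that they generate, and put
$$\beta^j_T=T^{-n}\int_{[0,T]^n}\psi_t^*\beta^j\,dt .$$
These forms are closed. By Lemmas 3.1 and 5.3, $\beta^j_T(X_{\alpha^i})\to\delta^{ij}$ uniformly.

For large $T$, the closed forms $\alpha^i,\beta^j_T$ are therefore a coframe of $M$. The dual vector fields commute, and they identify $M$ with a torus on which these forms are constant. The foliation is defined by the $\alpha^i$, so it is linear. ∎

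## 8. Further consequences

*Proof of Theorem 1.1.* By Corollary 5.2, $\mathrm{hol}(\pi_1(M))$ has no fixed point. Equivalently, the translational part of $\mathrm{hol}$ is a nonzero class in $H^1(\pi_1(M),\mathbb R^n)$. A finite group of affine maps has a fixed point, so $\pi_1(M)$ is infinite.

For any compatible almost complex structure, $TM\cong N^*\otimes\mathbb C$. This bundle is flat, so its real Chern classes vanish. ∎

Under the hypotheses of Theorem C, the given Kähler metric need not be flat, as an arbitrary metric on $T^2$ shows. Under the stronger hypotheses of [P], flatness follows quickly.

**Corollary 8.1** (Podestà). *If a compact Kähler manifold has a Lagrangian foliation with minimal leaves, and its metric is bundle-like, then the metric is flat.*

*Proof.* Let $J$ be the complex structure, let $e_i$ be a local orthonormal frame of $T\mathcal F$, and let $\nabla^g$ be the Levi-Civita connection. The $1$-forms $b_{jk}=g(\nabla^ge_j,Je_k)$ are symmetric in $j,k$.

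The bundle-like condition makes $b_{jk}(Je_i)$ skew in $i,j$, so these functions vanish. Integrability makes $b_{jk}(e_i)$ totally symmetric, and minimality then gives $\operatorname{tr}b=0$.

Now $\sqrt{-1}\operatorname{tr}b$ is the connection form of the anticanonical bundle, so $g$ is Ricci-flat. By Theorem C, a finite covering is a torus. Bochner's theorem shows that $g$ is flat. ∎
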